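\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\bf Proof.}~}{\hfill$\square$\medskip}
\newenvironment{numitem}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}
\def\Iscr{{\cal I}}
\def\inn{{\rm in}}
\def\out{{\rm out}}

\begin{document}

\begin{center}
{\large\bf Flips, wirings, tilings and weakly separated set-systems:\\
a short proof of the Danilov--Karzanov--Koshevoy theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} \small
Danilov, Karzanov and Koshevoy showed that four classes of set-systems in
$2^{[n]}$ coincide: the semi-normal bases of tropical Pl\"ucker functions, the
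spectra of proper wirings, the spectra of generalized tilings, and the weakly
separated collections of maximum size. We give a short self-contained proof.
Its main step is a direct argument on sign patterns, showing that two
neighboring members of an inclusion-wise maximal weakly separated collection
extend to a triangle. This settles the flip conjecture of Leclerc and
Zelevinsky, and also their purity conjecture for $2^{[n]}$, without any
diagrams. Wirings and tilings are then treated together, by mapping one disc
to the plane in many ways.
\end{quote}

\parskip=3pt

\section{Introduction} \label{sec:intr}

Fix an integer $n\ge2$ and put $[n]=\{1,\ldots,n\}$. An {\em interval} is a set
$[p..q]=\{p,\ldots,q\}\subseteq[n]$ or the empty set, and $\Iscr_n$ is the
collection of all intervals. We abbreviate $X\cup\{i,\ldots,j\}$ to
$Xi\ldots j$, and $X\setminus\{i\}$ to $X\setminus i$. \medskip

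\noindent{\bf Definitions.} Let $i<j<k$ and $X\subseteq[n]\setminus\{i,j,k\}$.
Suppose that a collection contains $Xi,Xk,Xij,Xjk$ and one of $Xj,Xik$. A
{\em flip} exchanges this fifth set for the other one. It is {\em lowering} if
it replaces $Xik$ by $Xj$. The collections reachable from $\Iscr_n$ by flips
are the {\em semi-normal TP-bases}. \medskip

(The name refers to tropical Pl\"ucker functions, i.e., the functions $f$ on
$2^{[n]}$ with $f(Xik)+f(Xj)=\max\{f(Xij)+f(Xk),\,f(Xi)+f(Xjk)\}$ for all such
$X,i,j,k$. Their values on $\Iscr_n$ are free parameters, and flips keep this
property; see~\cite{DKK0,DKK1}. The functions themselves play no role
below.) \medskip

\noindent{\bf Definitions.} Two subsets of $[n]$ are {\em weakly
separated}~\cite{LZ} if they can be named $X,Y$ so that $|X|\ge|Y|$ and there
are no $i<j<k$ with $i,k\in X\setminus Y$ and $j\in Y\setminus X$. A
{\em ws-collection} consists of pairwise weakly separated sets. It is
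{\em maximal} if no set can be added to it, and {\em largest} if no
ws-collection has more members. \medskip

Wirings, tilings and their spectra are defined in Section~\ref{sec:defin}. We
prove the following. \medskip

\noindent{\bf Theorem A.} {\em The following properties of a collection
$B\subseteq2^{[n]}$ are equivalent:

{\rm(i)} $B$ is a semi-normal TP-basis;

{\rm(ii)} some proper wiring has spectrum $B$;

{\rm(iii)} some generalized tiling has spectrum $B$;

{\rm(iv)} $B$ is a largest ws-collection;

{\rm(v)} $B$ is a maximal ws-collection.

\noindent Moreover, lowering flips alone transform such a $B$ into $\Iscr_n$.}
\medskip

The equivalence of (i)--(iv) is the main theorem of Danilov, Karzanov and
Koshevoy~\cite{DKK1}, and (iv)$\to$(i) confirms a conjecture of Leclerc and
Zelevinsky~\cite{LZ}. The proof in~\cite{DKK1} develops flips, strips,
contractions and expansions of generalized tilings, and uses several results
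of~\cite{LZ}. The implication (v)$\to$(iv), known as {\em purity}, was obtained
in~\cite{DKK2} on top of that theory. Oh, Postnikov and Speyer~\cite{OPS} gave
another proof of purity and flip connectivity, in the wider setting of
positroids. They show that the ``plabic tiling'' of a maximal collection has no
holes, and then apply Postnikov's theory of plabic graphs~\cite{Po}. Oh and
Speyer~\cite{OS} found a shorter way to connectivity, which still starts from
the absence of holes. A planar substitute for generalized tilings, the combined
tilings, was introduced in~\cite{DKK3}, where purity of $2^{[n]}$ is taken as
known.

Our proof uses none of these results. It needs no flips of diagrams and no
induction on $n$. It rests on two arguments, which we have not found in the
literature.

The first is a direct proof that two neighboring members of a maximal
ws-collection extend to a triangle on either side, except on the outer side of
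the boundary (Proposition~\ref{pr:apex}). This fact is a known consequence
of~\cite{OPS} and is used in~\cite{OS}. Here it comes first, and it quickly
produces a lowering flip.

The second concerns the diagrams. Each convex $(n+1)$-gon defines a projection
of $2^{[n]}$ to the plane. For every choice of the polygon, a winding number
count shows that the projection is injective on the spectrum of a wiring or a
tiling. Suitable choices then give weak separation of the spectrum, and also
the axiom on the order of crossings of two wires.

Several tools are borrowed. Our extra coordinate $0$ is a compressed form of the
padding of sets in~\cite{OPS}. The cells and projections of
Section~\ref{sec:frames} are the cliques and projections of~\cite{OPS}, and
Lemma~\ref{lm:frames}(b) is a case of their embedding result, which they credit
to Henriques, Speyer and Thurston. Cutting tiles along a diagonal appears
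in~\cite{DKK3}, as does the remark that the generating vectors may be varied.
Corollary~\ref{cor:flip} goes back to~\cite{LZ}. All that we need of this is
proved below; only basic plane topology is assumed.

Section~\ref{sec:defin} recalls the diagrams.
Sections~\ref{sec:elem}--\ref{sec:flips}, which are independent of it, prove
(i)$\Leftrightarrow$(iv)$\Leftrightarrow$(v) and the last assertion of
Theorem~A. Section~\ref{sec:quilts} puts wirings and tilings into a common
form. Section~\ref{sec:frames} proves (iii)$\to$(ii)$\to$(v), and
Section~\ref{sec:ws-til} proves (v)$\to$(iii).

\section{Wirings and tilings} \label{sec:defin}

The definitions in this section are those of~\cite{DKK1}. Take pairwise
non-parallel vectors $\xi_1,\ldots,\xi_n$ in the open upper half-plane, ordered
clockwise and having distinct subset sums. Draw $X\subseteq[n]$ at the point
$\sum_{i\in X}\xi_i$. The convex hull of these points is a zonogon $Z$. Its
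vertices, listed clockwise, form the cyclic sequence
$$
\emptyset,\ [1..1],\ [1..2],\ \ldots,\ [1..n],\ [2..n],\ \ldots,\ [n..n],
$$
which we call the {\em rim}. Let $s_i$ be the midpoint of the side joining
$[1..i-1]$ and $[1..i]$, and $s'_i$ that of the side joining $[i+1..n]$ and
$[i..n]$.

\subsection{Wiring diagrams}

Consider a system $W$ of simple curves ({\em wires}) $w_1,\ldots,w_n$, where
$w_i$ runs from $s_i$ to $s'_i$ through the interior of $Z$, subject to:
\begin{itemize}
\item[(W1)] Two wires have finitely many common points and cross at each of
them. No point lies on three wires.
\item[(W2)] Two wires visit their common points in opposite orders.
\end{itemize}
For $i<j$, a crossing of $w_i$ and $w_j$ is {\em white} if $w_j$ passes there
from the left of $w_i$ to its right, and {\em black} otherwise; the two colors
alternate. The pieces of $w_i,w_j$ between two consecutive crossings bound a
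{\em lens}, whose {\em root} is the black one of these two crossings. The wires
cut $Z$ into closed {\em faces}. A face is {\em cyclic} if it is bounded by a
directed cycle of pieces of wires. We call $W$ a {\em wiring} if, in addition:
\begin{itemize}
\item[(W3)] Assigning to each lens the face that lies in it and contains its
root gives a bijection from the lenses to the cyclic faces.
\end{itemize}
A wiring is {\em proper} if no cyclic face is an entire lens. The {\em label}
of a face is the set of those $i$ for which the face is on the left of $w_i$,
i.e., on the same side as the vertex $[n]$. The {\em spectrum} consists of the
labels of the non-cyclic faces.

\subsection{Generalized tilings}

For $i<j$ outside $X$, the {\em tile} $\tau(X;i,j)$ is the parallelogram with
{\em bottom} $X$, {\em left vertex} $Xi$, {\em top} $Xij$ and {\em right
vertex} $Xj$. An edge joining $Y$ and $Yi$ has {\em color} $i$ and is directed
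towards $Yi$. A {\em generalized tiling}, or {\em g-tiling}, is a set $T$ of
distinct tiles covering $Z$, each declared white or black, such that:
\begin{itemize}
\item[(T1)] A side of $Z$ is an edge of exactly one tile. Any other edge of a
tile is an edge of exactly two.
\item[(T2)] Two tiles with a common edge are either both white and
non-overlapping, or of different colors and overlapping.
\item[(T3)] The bottom of a black tile is a source, and its top is a sink, of
the graph formed by all edges. Neither is a vertex of a second black tile.
\item[(T4)] The squares of the cube $[0,1]^n$ that correspond to the tiles form
a disc $D_T$.
\end{itemize}
(For $n=2$ there is only one tile, and it is understood to be white.) Bottoms
and tops of black tiles are called {\em terminal}. The remaining vertices form
the {\em spectrum}.

\section{Elementary properties of weak separation} \label{sec:elem}

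Place the indices $0,1,\ldots,n$ clockwise on a circle. For $a\ne b$, let
$(a,b)$ and $[a,b]$ be the open and the closed clockwise arc of indices from
$a$ to $b$. Let $e_0,\ldots,e_n$ be the unit vectors of ${\mathbb Z}^{n+1}$. We
identify a set $X\subseteq[n]$ with the vector $\sum_{i\in X}(e_i-e_0)$. From
now on $X-Y$ is a difference of vectors, and a {\em set} means a vector of this
form.

A vector {\em alternates} if it has signs $+,-,+,-$ at four cyclically ordered
indices. Then
\begin{numitem} \label{eq:alt}
$X$ and $Y$ are weakly separated if and only if $X-Y$ does not alternate.
\end{numitem}
Indeed, for $|X|>|Y|$ the entry at $0$ is negative, so alternation means that
the pattern $+,-,+$ occurs within $[n]$. For $|X|=|Y|$ it means that both
$+,-,+$ and $-,+,-$ occur within $[n]$.

The definition shows at once that rim sets are weakly separated from all sets,
and so belong to every maximal ws-collection. Any two intervals are weakly
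separated. If $i<j<k$, $i,k\in Y$ and $j\notin Y$, then $Y$ is not weakly
separated from $\{j\}$. Hence
\begin{numitem} \label{eq:In}
$\Iscr_n$ is a maximal ws-collection, and the only one containing all
singletons.
\end{numitem}

Let $v$ be an integer vector with coordinate sum $1$. A {\em gap} of $v$ is a
nonempty arc $(l,r)$ on which $v$ vanishes and such that $v(l),v(r)>0$.

\begin{lemma} \label{lm:gap}
Let $v$ be an integer vector with sum $1$. Suppose that, for some $a\ne b$,
neither $v-e_a$ nor $v-e_b$ alternates. Then $v$ does not alternate, and
$v-e_c$ alternates exactly when $c$ lies in a gap of $v$.
\end{lemma}
\begin{proof}
Suppose that $v(p),v(q)<0$ and that both $(p,q)$ and $(q,p)$ carry positive
entries. Subtracting $e_a$ must remove all positive entries from one of these
arcs, and so must subtracting $e_b$. Then the positive part of $v$ is
$e_a+e_b$, and the sum of $v$ is at most $0$. So $v$ does not alternate.

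If $c$ lies in a gap $(l,r)$, then $v$ has a negative entry, since its sum is
$1$. This entry and $l,c,r$ give an alternation of $v-e_c$. Conversely, an
alternation of $v-e_c$ must use $c$ as a new negative position. So $v(c)=0$,
and there are cyclically ordered $l,c,r,p$ with $v(l),v(r)>0>v(p)$. As $v$ does
not alternate, it is nonnegative on $[l,r]$. Thus $c$ lies in a gap.
\end{proof}

\begin{corollary} \label{cor:flip}
A flip turns a ws-collection into a ws-collection of the same size, and a
maximal one into a maximal one.
\end{corollary}
\begin{proof}
With $h=X-2e_0$, the six sets of a flip are the vectors $h+e_p+e_q$ for
distinct $p,q\in\{0,i,j,k\}$. Name these indices $a,b,c,d$ in cyclic order so
that $h+e_a+e_c$ is replaced by $h+e_b+e_d$. These two sets are not weakly
separated, so the second one is new.

Let $h+v$ be a member of the old collection such that $v-e_b-e_d$ alternates.
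By Lemma~\ref{lm:gap}, applied to $v-e_b$ and the indices $a,c$, the index $d$
lies in a gap $(l,r)\subseteq(c,a)$ of $v-e_b$. So $v-e_d$ has signs $+,-,+$ at
$l,d,r$. By the same lemma, $v-e_d$ does not alternate. Hence $v\ge0$, and
therefore $v=e_l+e_r$ is supported in $[c,a]$. Symmetrically, $v$ is supported
in $[a,c]$. Thus $h+v$ is the replaced set, and the new collection is weakly
separated. If a set could be added to it, the reverse flip would show that this
set can be added to the old collection.
\end{proof}

\section{Triangles in maximal collections} \label{sec:apex}

{\bf Definitions.} Sets $A,B$ are {\em neighbors} if $A=h+e_a$ and $B=h+e_b$
for some vector $h$ and some $a\ne b$. The {\em apexes} of the ordered pair
$(A,B)$ are the vectors
$$
h+e_c\quad(c\in(a,b))\qquad\mbox{and}\qquad h+e_a+e_b-e_d\quad(d\in(b,a)),
$$
said to be of the {\em first} and the {\em second kind}, respectively. \medskip

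An apex of the first kind is a set if and only if $c=0$ or $h(c)=0$. An apex of
the second kind is a set if and only if $d=0$ or $h(d)=1$. So the only pairs
none of whose apexes is a set are $([1..b-1],[1..b])$ and $([a..n],[a+1..n])$,
i.e., those in which $B$ immediately follows $A$ in the rim. We call them
{\em rim pairs}.

\begin{prop} \label{pr:apex}
Let $A,B$ be neighbors in a maximal ws-collection $C$, where $(A,B)$ is not a
rim pair. Then $C$ contains apexes of $(A,B)$ of exactly one kind.
\end{prop}
\begin{proof}
Apexes of different kinds differ by $e_c+e_d-e_a-e_b$, which alternates. So it
remains to refute the assumption that $C$ contains no apex.

Subtract $h$ from everything, and keep the word ``set'' for the shifted sets.
Now the members of $C$ have sum $1$, and $e_a,e_b\in C$. If an apex $e_c$ is a
set, then by maximality and Lemma~\ref{lm:gap}, $c$ lies in a gap of some
member of $C$. This gap is contained in $(a,b)$, because $a$ and $b$ lie in no
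gap. In particular,
\begin{numitem} \label{eq:cover}
if a member of $C$ is positive at $c\in(a,b)$, then $e_c$ is a set, and $c$
lies in a gap $(l,r)\subseteq(a,b)$ of a member of $C$.
\end{numitem}

In this proof we order the indices in $[a,b]$ from $a$ to $b$. Let $\inn(v)$
and $\out(v)$ be the sums of $v$ over $(a,b)$ and over $(b,a)$. Order $C$
linearly as follows: $u$ is {\em greater} than $v$ if $\out(u)>\out(v)$, or if
these are equal and the first nonzero entry of $u-v$, read clockwise from $a$,
is positive. Then
\begin{numitem} \label{eq:order}
if $u,v\in C$ and $u-v$ has signs $+,-,+$ at indices $p<q<r$ of $[a,b]$, then
$u$ is greater than $v$.
\end{numitem}
Indeed, $u-v$ does not alternate, so it is nonnegative outside $(p,r)$. Let us
say that a vector {\em spans} $[l,r]$ if it is nonnegative on this arc and
positive at $l$ and $r$. \medskip

\noindent{\bf Claim.} {\em Suppose that some apex of the first kind is a set.
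Then there is $u\in C$ that spans $[a,b]$ and satisfies $\out(u)\ge\out(g)$ for
every $g\in C$ having $g(a),g(b)\le0$ and a positive entry in $(a,b)$.}
\medskip

\noindent{\bf Proof of the Claim.} Among the gaps of members of $C$ that lie in
$(a,b)$, list the inclusion-wise maximal ones from left to right as
$(l_1,r_1),\ldots,(l_m,r_m)$. Here $m\ge1$. Choose $v_t\in C$ having the gap
$(l_t,r_t)$. Applying (\ref{eq:cover}) to the ends of these gaps, we get
$$
l_1=a,\qquad r_m=b,\qquad l_t<l_{t+1}<r_t<r_{t+1}\quad(1\le t<m).
$$
We show by induction on $t-s$ that
\begin{numitem} \label{eq:span}
for $s\le t$, the greatest of $v_s,\ldots,v_t$ spans $[l_s,r_t]$.
\end{numitem}
This is clear for $s=t$. Let $s<t$, let $v_p$ be the greatest, and assume first
that $p<t$. Let $v_q$ be the greatest of $v_{p+1},\ldots,v_t$. By induction,
$v_p$ spans $[l_s,r_{q-1}]$ and $v_q$ spans $[l_{p+1},r_t]$. Also $v_p$
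vanishes at $l_{p+1}$, and $v_q$ vanishes at $r_{q-1}$. So $v_q-v_p$ has signs
$+,-$ at $l_{p+1}<r_{q-1}$. By~(\ref{eq:order}), $v_p\ge v_q$ on $[r_{q-1},b]$.
Hence $v_p$ spans $[l_s,r_t]$. If $p=t$, the mirror argument applies, since
(\ref{eq:order}) is symmetric with respect to left and right.

Thus the greatest $u$ of $v_1,\ldots,v_m$ spans $[a,b]$. Take $g$ as in the
Claim. Its first positive position in $(a,b)$ lies in some gap $(l_s,r_s)$, and
so $g(l_s)\le0$. Take the least $t\ge s$ with $g(r_t)\le0$. Then $g$ has a
positive entry in each of the gaps numbered $s,\ldots,t$. The greatest $v$ of
$v_s,\ldots,v_t$ vanishes on one of these gaps, and by (\ref{eq:span}) it is
positive at $l_s$ and $r_t$. So $v$ is greater than $g$, by~(\ref{eq:order}).
Hence $\out(u)\ge\out(v)\ge\out(g)$, proving the Claim. \medskip

Complementation of sets preserves weak separation. In the shifted coordinates
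it acts as $v\mapsto e_a+e_b-v$, exchanging the two arcs and the two kinds of
apexes. So the Claim has the following counterpart.
\begin{numitem} \label{eq:dual}
If some apex of the second kind is a set, then there is $g\in C$ that is
nonpositive on $[b,a]$ and satisfies $\inn(g)\le\inn(u)$ for every $u\in C$
having $u(a),u(b)>0$ and a negative entry in $(b,a)$.
\end{numitem}

As $(A,B)$ is not a rim pair, the Claim or (\ref{eq:dual}) applies. A vector
$u$ given by the Claim has sum $1$, so it has a negative entry in $(b,a)$, and
the corresponding apex of the second kind is a set. Likewise, a vector $g$
given by (\ref{eq:dual}) has a positive entry in $(a,b)$, and an apex of the
first kind is a set. So both $u$ and $g$ exist, and
$$
\out(u)\ge\out(g),\qquad\inn(u)\ge\inn(g),\qquad u(a)>g(a),\qquad u(b)>g(b).
$$
This is impossible, because $u$ and $g$ have the same sum.
\end{proof}

\section{From maximal collections to semi-normal bases} \label{sec:flips}

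\begin{prop} \label{pr:lower}
A maximal ws-collection $C$ that admits no lowering flip equals $\Iscr_n$.
\end{prop}
\begin{proof}
A {\em fork} is a triple $(X;j,k)$ with $j<k$ outside $X$ such that
$X,Xj,Xk\in C$ and no $c\notin X$ with $j<c<k$ has $Xc\in C$. Its {\em left
set}, {\em right set} and {\em top} are $Xj$, $Xk$ and $Xjk$. We need two
observations.
\begin{numitem} \label{eq:forks}
If $Y\in C$ is not an interval and $Y\setminus i\in C$ for some $i\in Y$, then
$Y$ is the left set of a fork and the right set of a fork. Two such forks have
different tops.
\end{numitem}
To see this, take the least such $i$. The apexes of $(Y,Y\setminus i)$ that are
sets have the form $(Y\setminus i)c$ with $c>i$, or $Y\setminus d$ with $d<i$.
By Proposition~\ref{pr:apex}, $C$ contains one of the former, and the least $c$
gives a fork with left set $Y$. The other fork is obtained by the symmetry
$i\mapsto n+1-i$. Two such forks with a common top $Yj$ have the form
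$(Y\setminus i;i,j)$ and $(Y\setminus k;j,k)$, and they provide a lowering flip
at $Y$.

Next, Proposition~\ref{pr:apex} for the pair $(Xj,Xk)$ shows that
\begin{numitem} \label{eq:top}
for each fork $(X;j,k)$ there is $d$ in the arc $(k,j)$ with $Xk+e_j-e_d\in C$.
\end{numitem}

We assert that any such $d$ equals $0$, so that the top of every fork is in
$C$. By symmetry, it suffices to exclude $0<d<j$. Among the forks admitting
such a $d$, choose one whose right set $Y=Xk$ has the largest sum of elements.
Since $d,k\in Y$ and $j\notin Y$, (\ref{eq:forks}) gives a fork
$(Y\setminus i;i,j')$ with $j'\ne j$. If $j'<j$, then
$(Y\setminus i)j'-Xj=-e_i+e_{j'}-e_j+e_k$ alternates. So $j'>j$.
By~(\ref{eq:top}), $Y+e_{j'}-e_{d'}\in C$ for some $d'\in(j',i)$. Subtracting
the member $Y+e_j-e_d$, we obtain $e_d-e_j+e_{j'}-e_{d'}$, which alternates if
$d'>j'$ or $d'=0$. Thus $0<d'<i$, and the fork $(Y\setminus i;i,j')$
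contradicts our choice.

Suppose that some top $Y$ is not an interval, and choose it with $|Y|$ largest.
By (\ref{eq:forks}), there are two different tops $Yj$ and $Yj'$, and both must
be intervals. Then so is their intersection $Y$, a contradiction. Hence all
tops are intervals. In particular, $k=j+1$ in each fork $(\emptyset;j,k)$. As
$C$ contains $\emptyset,\{1\},\{n\}$, it contains all singletons, and
(\ref{eq:In}) applies.
\end{proof}

A lowering flip decreases the total size of the members of a collection. So
Proposition~\ref{pr:lower} and Corollary~\ref{cor:flip} show that lowering
flips take every maximal ws-collection to $\Iscr_n$. This gives (v)$\to$(i) and
the last assertion of Theorem~A. It also shows that all maximal ws-collections
have the same size, whence (iv)$\Leftrightarrow$(v). Finally, (i)$\to$(v)
follows from (\ref{eq:In}) and Corollary~\ref{cor:flip}.

\section{A common form of wirings and tilings} \label{sec:quilts}

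Let $D$ be an oriented disc, decomposed as a cell complex into quadrilaterals.
Let its vertices be labeled by sets, not assumed to be distinct, so that:
\begin{itemize}
\item[(Q1)] The boundary labels, read clockwise, form the rim. The labels of
each quadrilateral, in cyclic order, are $X,Xi,Xij,Xj$ for some $i<j$ outside
$X$.
\end{itemize}
Call a quadrilateral {\em white} if this order is clockwise, and {\em black}
otherwise. Colors and directions of edges, bottoms, tops and terminal vertices
are defined as for tiles. The {\em spectrum} is the collection of labels of the
non-terminal vertices. We call $D$ a {\em quilt} if, in addition:
\begin{itemize}
\item[(Q2)] Each terminal vertex is an inner source or sink, has degree at
least $3$, and belongs to only one black quadrilateral.
\end{itemize}

The next two facts follow directly from (Q1). For the second one, note that the
order $X,Xi,Xij,Xj$ is always clockwise in $Z$.
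\begin{numitem} \label{eq:turn}
As one goes clockwise around an inner source or sink, the edge color increases
across white quadrilaterals and decreases across black ones. So such a vertex
is terminal. In a quilt, the colors around it are $i=i_0<\cdots<i_q=j$, where
$q\ge2$ and $i,j$ are the colors of its black quadrilateral.
\end{numitem}
\begin{numitem} \label{eq:overlap}
Two quadrilaterals with a common edge give overlapping tiles in $Z$ if and only
if one is white and the other is black.
\end{numitem}

\begin{lemma} \label{lm:til}
For a g-tiling $T$, the disc $D_T$ is a quilt with the same spectrum.
\end{lemma}
\begin{proof}
We may assume $n\ge3$. By (T1) and (T4), a suitable orientation of $D_T$
satisfies (Q1). The tile at the rim edge from $\{1\}$ to $\{1,2\}$ is white in
$D_T$. It is also white in $T$, since neither end of this edge is a source or a
sink. By (T2) and (\ref{eq:overlap}), agreement of the two colorings spreads
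across edges to all tiles.

An inner vertex has degree at least $3$, since the tiles are distinct. In view
of (T3), it remains to see that $\emptyset$ and $[n]$ are not terminal. If
$\emptyset$ were the bottom of a black tile, its top $\{i,j\}$ would be an
inner sink of degree at most $2$. The case of $[n]$ is symmetric.
\end{proof}

Now let $W$ satisfy (W1) and (W2). Any two wires cross, so their union is
connected. Planar duality therefore gives a disc $D_W$ with a labeled vertex
for each face of $W$ and a quadrilateral for each crossing. It satisfies (Q1).
Its edges cross the wires from right to left. Hence white crossings give white
quadrilaterals, black crossings give black ones, and the cyclic faces are the
inner sources and sinks.

\begin{lemma} \label{lm:wir}
Such a $W$ is a proper wiring if and only if $D_W$ is a quilt. In this case the
spectra coincide.
\end{lemma}
\begin{proof}
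Let $z$ be the root of a lens. One of the two pieces bounding the lens enters
$z$, and the other leaves it. By (W2), their continuations beyond $z$ reach the
boundary of $Z$ without meeting these pieces again. So the lens fills just one
of the four corners at $z$. This corner lies between an entering and a leaving
piece, so it corresponds to the bottom or the top of the quadrilateral of $z$.
The other lens rooted at $z$ fills the opposite corner.

Thus the lenses correspond to the pairs formed by a black quadrilateral and its
bottom or top, and the map in (W3) sends a pair to its vertex. In view of
(\ref{eq:turn}), (W3) says exactly that each terminal vertex is an inner source
or sink and belongs to only one black quadrilateral. (A source or sink is never
a left or right vertex.) The cyclic faces are then the terminal vertices.
Finally, a cyclic face is an entire lens exactly when its vertex has
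degree~$2$.
\end{proof}

\section{From quilts to maximal collections and wirings} \label{sec:frames}

By Lemmas~\ref{lm:til} and~\ref{lm:wir}, the next statement implies
(iii)$\to$(ii) and (ii)$\to$(v).

\begin{prop} \label{pr:quilt}
The spectrum of a quilt is a maximal ws-collection, and it is the spectrum of a
proper wiring.
\end{prop}

\subsection{Frames and cells}

A {\em frame} is a sequence $\eta_0,\ldots,\eta_n$ of vertices of a strictly
convex polygon, in clockwise order. It defines the projection
$\pi(v)=\sum_cv(c)\eta_c$. The convex hull $Z_\pi$ of the projections of all
sets is the zonogon generated by the vectors $\eta_i-\eta_0$. Its vertices, in
clockwise order, are the projections of the rim sets.

A {\em cell} is a collection of at least three sets of the form
$\{h+e_c\colon c\in S\}$ (a {\em positive} cell) or $\{h-e_c\colon c\in S\}$ (a
{\em negative} cell). For every frame, the members of a cell, taken in the
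cyclic order of $S$, project to the vertices of a strictly convex polygon in
clockwise order.

\begin{lemma} \label{lm:frames}
{\rm(a)} If sets $X,Y$ are not weakly separated, then $\pi(X)=\pi(Y)$ for some
frame.

{\rm(b)} If a set $Y$ is weakly separated from all members of a cell, and
$\pi(Y)$ lies in the polygon of this cell for some frame, then $Y$ belongs to
the cell.
\end{lemma}
\begin{proof}
(a) Let $v=X-Y$. Split the circle into an even number, at least four, of arcs
on which the sums of $v$ are alternately positive and negative. While there are
more than four, merge an arc having the least absolute sum with its two
adjacent arcs. We end with four arcs, with sums $\alpha,-\beta,\gamma,-\delta$,
where $\alpha,\beta,\gamma,\delta>0$. Put their indices at the points
$(0,1/\alpha)$, $(1/\beta,0)$, $(0,-1/\gamma)$, $(-1/\delta,0)$, respectively.
These points form a convex quadrilateral, and $\pi(v)=0$.

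To obtain a frame, replace each corner by a convex chain of size
$O(\varepsilon)$, whose edges have fixed distinct directions strictly between
those of the two sides at that corner. Now $\pi(v)=O(\varepsilon)$. Translating
the first chain by $-\pi(v)/\alpha$ restores $\pi(v)=0$. For small
$\varepsilon$ the resulting polygon is strictly convex.

(b) Put $v=Y-h$ for a positive cell, and $v=h-Y$ for a negative one. Then $v$
has sum $1$, and $\pi(v)=\pi(\mu)$ for a convex combination $\mu$ of the $e_c$
with $c\in S$. If $v\ge0$, then $v=e_c$ for some $c$, and strict convexity
forces $c\in S$.

Otherwise, by Lemma~\ref{lm:gap}, there is a shortest arc $R$ containing all
positive entries of $v$ and no negative ones, and $S$ meets no gap of $v$. As
$v$ is integral, $v-\mu$ is nonnegative on $R$. It is nonpositive elsewhere, is
nonzero, and has sum $0$. A line strictly separates the $\eta_c$ with $c\in R$
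from the others. So $\pi(v-\mu)\ne0$, a contradiction.
\end{proof}

We will use the following standard fact twice. It is proved by adding up
winding numbers around a generic point.
\begin{numitem} \label{eq:wind}
If the clockwise boundaries of finitely many convex polygons add up to the
clockwise boundary of $Z_\pi$, then these polygons have disjoint interiors and
their union is $Z_\pi$.
\end{numitem}

\subsection{Weak separation of the spectrum}

Let $D$ be a quilt. Cut each quadrilateral along the diagonal joining its left
and right vertices; these are non-terminal. Then erase the terminal vertices
and their edges. Call the resulting subdivision $D'$. A face of $D'$ is either
a half of a white quadrilateral or the union of the halves around a terminal
vertex. In both cases its labels, read clockwise, form a cell in its cyclic
order; in the second case this is~(\ref{eq:turn}).

Take any frame. Send each vertex of $D'$ to the projection of its label, each
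edge onto a segment, and each face homeomorphically onto its polygon. Then
\begin{numitem} \label{eq:homeo}
for every frame, this map is a homeomorphism of $D'$ onto $Z_\pi$.
\end{numitem}
Indeed, by (\ref{eq:wind}), the image is $Z_\pi$ and a generic point of it has
one preimage. All faces keep their orientation, so the map is open on the
interior of the disc. Hence inner points go to inner points. No two of them
have the same image, as otherwise an open set would be covered twice. On the
boundary the map is bijective by (Q1).

By (\ref{eq:homeo}) and Lemma~\ref{lm:frames}(a), the spectrum is weakly
separated. The projection of any set lies in the polygon of some face. So the
spectrum is maximal, by Lemma~\ref{lm:frames}(b).

\subsection{Construction of the wires}

In each quadrilateral of $D$, join the midpoints of opposite edges by two
curves that cross each other, and the diagonal, at the center. Give each curve
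the color of the edges it joins. Identify $D$ with $Z$ by a homeomorphism that
respects the rim and the midpoints of its edges. The curves of color $i$ form a
wire $w_i$ from $s_i$ to $s'_i$ and, possibly, some closed curves. We exclude
the latter and prove (W2) at the same time.

Let $z$ be the center of a quadrilateral $X,Xi,Xij,Xj$ with $i<j$. Choose a
frame on a circle, with $\eta_i$ and $\eta_j$ antipodal. Then some linear
function $f$ has its maximum over the frame at $\eta_i$ and its minimum at
$\eta_j$, with $f(\eta_i)>f(\eta_j)$. By (\ref{eq:homeo}) and strict convexity
of the faces, each inner vertex of $D'$ has an adjacent vertex with a larger
value of $f\circ\pi$, and one with a smaller value.

Start at $Xi$ and follow edges of $D'$, increasing $f\circ\pi$, until the rim is
reached. A step from $Y$ to $Y+e_p-e_q$ has $f(\eta_p)>f(\eta_q)$, so $q\ne i$
and $p\ne j$. Thus all labels on the path contain $i$ and miss $j$. The path
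therefore meets no curve of color $i$ or $j$, and it ends at a set $[1..t]$
with $i\le t<j$. Similarly, a decreasing path from $Xj$ avoids these curves and
ends at a set $[t'..n]$ with $i<t'\le j$.

These two paths and the diagonal through $z$ form a simple path that separates
$s_i,s'_j$ from $s'_i,s_j$. The curves of color $i$ cross it only once, at $z$,
and so do those of color $j$. Hence neither curve through $z$ is closed.
Moreover, the parts of $w_i$ and $w_j$ after $z$ lie on different sides of the
path, so they do not meet again.

Since $z$ was arbitrary, there are no closed curves and (W2) holds. Axiom (W1)
is clear, and $D_W=D$. Now Lemma~\ref{lm:wir} finishes the proof of
Proposition~\ref{pr:quilt}. \hfill$\square$

\section{From maximal collections to generalized tilings} \label{sec:ws-til}

The remaining implication (v)$\to$(iii) is obtained by reversing the passage
from $D$ to $D'$.

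\begin{prop}
Every maximal ws-collection $C$ is the spectrum of a g-tiling.
\end{prop}
\begin{proof}
Fix a frame for which $\pi$ is injective on sets. Call the inclusion-wise
maximal cells contained in $C$ {\em full}.

1) {\em The full cells subdivide $Z_\pi$.} Two neighbors $A,B\in C$ lie in at
most one full cell of each sign. The other members of the positive (negative)
one are the apexes in $C$ of $(A,B)$ and $(B,A)$ of the first (second) kind.
The apexes of $(A,B)$ project to the left of the line from $\pi(A)$ to
$\pi(B)$, and those of $(B,A)$ to the right.

Let $(A,B)$ be a clockwise side of a full cell, and not a rim pair.
Proposition~\ref{pr:apex} for $(A,B)$ gives a second full cell containing $A$
and $B$, necessarily of the opposite sign. By the same proposition for $(B,A)$,
this cell has no member to the right of the line. So it has $(B,A)$ as a
clockwise side. In the same way, each rim pair is a clockwise side of exactly
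one full cell, and its reverse is a clockwise side of none.

Now (\ref{eq:wind}) shows that the polygons of the full cells subdivide
$Z_\pi$, side to side. By Lemma~\ref{lm:frames}(b), every member of $C$ is a
vertex of this subdivision. \smallskip

2) {\em The subdivision gives a quilt.} The {\em hub} of a cell
$\{h\pm e_c\colon c\in S\}$ is the set $h\pm e_0$. If the hub of a full cell
is in $C$, then it is a vertex of the polygon, and we draw all diagonals from
it. Otherwise we add a vertex inside the polygon, label it by the hub, and join
it to all vertices of the polygon.

In each triangle so obtained, the side opposite to the hub is a side of the
cell and joins two sets $Xi,Xj$ of equal size. It is not on the rim. So it is
shared by triangles of a positive and a negative cell, with hubs $X$ and $Xij$.
Erasing all these sides gives a disc $D$ satisfying (Q1).

The color of a quadrilateral can be read from either of its triangles: it is
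black when the erased side leads, clockwise, from the largest index of $S$ to
the smallest. This never happens if $0\in S$, and it happens exactly once
otherwise. Hence the terminal vertices are exactly the added ones, and $D$ is a
quilt with spectrum $C$. \smallskip

3) {\em The labels are distinct.} A full cell is determined by its sign and its
hub. So a repeated label would be a set $X\notin C$ that is the hub of full
cells of both signs. The positive cell makes $X$ the bottom of a black
quadrilateral, with colors $i<j$, say. By (\ref{eq:turn}) at its top, $C$
contains $Xij\setminus p$ for some $p\in X$ with $i<p<j$. The negative cell
contains a set $X\setminus q$ with $q\in X\setminus p$. The difference of these
two members of $C$ has signs $-,+,-,+$ at $0,i,p,j$, which is impossible.
\smallskip

The edges of $D$ are straight segments, and a quadrilateral is determined by
its erased side. So the labels embed $D$ in the cube $[0,1]^n$, and the
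corresponding tiles satisfy (T1) and (T4). They cover $Z$, because the boundary
of the disc goes once around $Z$. Axiom (T3) follows from (Q2). Each edge of a
black quadrilateral has a terminal end, so no two black ones share an edge.
Together with (\ref{eq:overlap}), this gives (T2).
\end{proof}

All implications of Theorem~A are now proved.

\end{document}
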